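\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fod}{\mathfrak{d}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\gp}{\mathrm{gp}}

\begin{document}

\title{The mirror of the cubic surface as a conic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

The textbook way to find the lines on a cubic surface is to project
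from one of them and take the discriminant of the resulting pencil of
conics. In this note we do the same to the mirror of a cubic surface,
and find its equation.

Let $Y\subset\PP^3$ be a non-singular cubic surface over an algebraically
closed field $\kk$ of characteristic zero, and let $D=D_1+D_2+D_3$ be a
triangle of lines on $Y$. Write $P=\NE(Y)$ for the monoid of effective
curve classes, and $z^\beta\in\kk[P]$ for the monomial of $\beta\in P$.
Gross, Hacking and Keel \cite{GHK} attach to $(Y,D)$ a family of affine
surfaces over $\Spec\kk[P]$, the mirror family, with distinguished
functions $\vartheta_1,\vartheta_2,\vartheta_3$. Its equation was announced,
up to a sign, in \cite{GHK}, Example 6.13, and proved by Gross, Hacking,
Keel and Siebert in \cite{GHKS}. To state it, let $L_{i1},\ldots,L_{i8}$
be the lines on $Y$ which meet $D_i$ and are not components of $D$.

\begin{theorem}[\cite{GHKS}, Theorem 0.1]
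\label{thm:main}
The functions $\vartheta_i$ identify the mirror family of $(Y,D)$ with the
hypersurface
\[
\vartheta_1\vartheta_2\vartheta_3=\sum_i z^{D_i}\vartheta_i^2
+\sum_i\Big(\sum_j z^{L_{ij}}\Big)z^{D_i}\vartheta_i
+\sum_\pi z^{\pi^*H}+4z^{D_1+D_2+D_3}
\]
in $\bA^3\times\Spec\kk[P]$. Here $H$ is the hyperplane class of $\PP^2$,
and $\pi$ runs through the birational morphisms $Y\to\PP^2$ which map $D$
isomorphically onto a triangle, taken up to automorphisms of $\PP^2$.
\end{theorem}

The proof in \cite{GHKS} first computes the canonical scattering diagram.
This takes a classification of $\bA^1$-curves on a general cubic, the
multiple cover formulas of \cite{GPS}, and a birational symmetry of the
pair. Three products of theta functions are then found by listing pairs
of broken lines. Barrott \cite{Ba} obtains the equation by a computer
enumeration. The quantum and orbifold versions in \cite{Bo} and \cite{BC}
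follow the strategy of \cite{GHKS}. For general pairs, see \cite{Ar} for
an algorithm based on toric models and \cite{LZ} for a description of the
mirror by its periods.

We compute no wall function in advance, and we do not use the product rule
for theta functions. Four straight lines show that one chart of the mirror
is the normal form of the conic obtained by fixing $\vartheta_1$. Up to an
explicit factor, the wall function in this chart is therefore the
discriminant of that conic, a quartic in $\vartheta_1$. But the wall
function counts connected curves in the fibres of a conic bundle on $Y$,
so it is a product over the fibres. This forces the quartic to split into
four linear factors, and two of its coefficients give the theorem. The $4$
in the equation turns out to be the $4$ in $b^2-4ac$.

Like \cite{GHKS}, we take for granted the general theorem that the mirror
family exists, recalled as Theorem \ref{thm:GHK} below. Beyond this, the
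only Gromov--Witten calculation we need is that a line counts once. No
result of \cite{GHKS} is used.

Several ingredients have appeared before. The conic bundle on $Y$ is used
in \cite{GHK}, Example 6.13, and in \cite{GHKS}, \S2. Broken lines are
bounded by a piecewise linear function in \cite{Ba} and \cite{GHKS}; we
use the function attached to $D_2+D_3$ where \cite{GHKS} uses $K_Y$. Our
local formula for $\vartheta_1$ is a form of the Chebyshev recursion for
theta functions in \cite{Bo}. Finally, fixing one coordinate on Fricke's
cubic and putting the resulting conic in normal form is a classical device
for character varieties, see \cite{Ji} and \cite{BG}. There the
factorization of the discriminant is deduced from the known equation.
We argue in the opposite direction.

\section{The conic bundle and the tropicalization}

Put $R=\kk[P]$, with maximal monomial ideal $\fom$, and abbreviate
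\[
d_i=z^{D_i},\qquad F=D_2+D_3,\qquad q=z^F=d_2d_3.
\]
The planes through $D_1$ define a conic bundle $Y\to\PP^1$ with fibre
class $F$. In particular $F$ is nef. There are five singular fibres, each
a pair of lines (\cite{Re}, \S7). One is $D_2+D_3$, and we number the lines
so that the others are $L_{1k}+L_{1,k+4}$ for $1\le k\le4$. Set
\[
u_k=z^{L_{1k}},\qquad s_k=z^{L_{1k}}+z^{L_{1,k+4}}=u_k+q/u_k.
\]
Intersecting with the $L_{1k}$ shows that $F,L_{11},\ldots,L_{14}$ are
linearly independent. So $q,u_1,\ldots,u_4$ are independent variables, and
we have subrings
\[
\Lambda_k=\kk[q,u_k^{\pm1}]\ \subset\
\Lambda=\kk[q,u_1^{\pm1},\ldots,u_4^{\pm1}]\ \subset\ \kk[P^{\gp}].
\]
The following classical description of the sum over $\pi$ is also needed
in \cite{GHKS}.

\begin{lemma}
\label{lem:pi}
We have $\sum_\pi z^{\pi^*H}=d_1\sum_{k<l}s_ks_l$.
\end{lemma}

\begin{proof}
The right-hand side is the sum of $z^{D_1+L+L'}$ over unordered pairs of
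disjoint lines $L,L'$ among the $L_{1j}$. Any birational morphism
$Y\to\PP^2$ contracts six disjoint lines. For $\pi$ as in the theorem,
none of them lies in $D$, and since $\pi(D_1)^2=1=D_1^2+2$, exactly two
of them, $L$ and $L'$, meet $D_1$. Then $\pi^*H=D_1+L+L'$, and this class
determines $\pi$.

Conversely, contracting such a pair $L,L'$ turns $D_1$ into a smooth
rational curve $C$ with $C^2=1$. Since $H^1(\shO)=0$, restriction to $C$
shows that $|C|$ is a net without base points. It gives a birational
morphism $\pi:Y\to\PP^2$ with $\pi^*H=D_1+L+L'$. This class has degree one
on each $D_i$, so each $D_i$ maps to a line. Each contracted line has
intersection number one with $D$, so $\pi|_D$ is an embedding.
\end{proof}

The tropicalization $B$ of $(Y,D)$ (\cite{GHK}, \S1.2) consists of three
cones $\sigma_{i,i+1}$, spanned by vectors $v_i,v_{i+1}$ and glued along
the rays $\rho_i=\RR_{\ge0}v_i$, with indices modulo $3$. As $D_i^2=-1$,
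the linear structure across $\rho_i$ is given by $v_{i-1}+v_{i+1}=v_i$.
Cutting along $\rho_1$ therefore turns $B$ into the upper half-plane, with
\begin{equation}
\label{eq:halfplane}
v_1=(\pm1,0),\qquad v_2=(0,1),\qquad v_3=(-1,1).
\end{equation}
We write $B(\ZZ)$ for the set of integral points. For a divisor
$E=\sum e_iD_i$, let $\langle E,\cdot\rangle$ be the function on $B$ which
is linear on each cone and has value $e_i$ at $v_i$. Thus
$\langle F,\cdot\rangle$ is the height in the half-plane, and it is positive
away from $\rho_1$.

\section{The scattering diagram and the mirror algebra}

We recall the construction of \cite{GHK}, in the coordinates used in
\cite{GHKS}. For a class $\beta$ and a non-zero $v\in B(\ZZ)$, let
$N^\beta_v$ be the virtual number of genus zero curves of class $\beta$
meeting $D$ in a single point, with contact order $v$ (\cite{GHK}, \S3.1).
We need two facts about these numbers.
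\begin{enumerate}
\item[(N1)] If $N^\beta_v\ne0$, then $\beta$ is the class of an effective
divisor with connected support, and $\beta\cdot D_i=\langle D_i,v\rangle$
for all $i$.
\item[(N2)] $N^{L_{ij}}_{v_i}=1$.
\end{enumerate}
The first is immediate from the definition, since the domain of a stable
map is connected. For the second, $L_{ij}$ is the only effective divisor
in its class, is transverse to $D$, and has normal bundle $\shO(-1)$, so
the moduli space is one unobstructed point.

Introduce variables $X_1,X_2,X_3$, and on $\sigma_{i,i+1}$ write
$X^v=X_i^aX_{i+1}^b$ for $v=av_i+bv_{i+1}$. The \emph{canonical scattering
diagram} attaches to the ray $\fod$ with primitive generator $v$ the series
\[
f_\fod=\exp\Big(\sum_{n\ge1}\sum_\beta nN^\beta_{nv}\,z^\beta X^{-nv}\Big).
\]
For each $n$ the inner sum is finite, by (N1) and the ampleness of $D$.
From now on we put
\[
X=X_1,\qquad f=f_{\rho_1}.
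\]

\begin{lemma}
\label{lem:wall}
We can write $f=g_1g_2g_3g_4$ with $g_k\in\Lambda_k[[X^{-1}]]$.
The coefficient of $X^{-1}$ in $f$ is $s_1+s_2+s_3+s_4$.
\end{lemma}

\begin{proof}
Suppose $N^\beta_{nv_1}\ne0$. By (N1), $\beta\cdot D_2=\beta\cdot D_3=0$,
and $\beta$ is represented by a connected curve, which must then lie in a
single fibre of the conic bundle. If this fibre is $L_{1k}+L_{1,k+4}$, then
$z^\beta\in\Lambda_k$. Otherwise $z^\beta$ is a power of $q$. This is clear
for a smooth fibre, and for $\beta=aD_2+bD_3$ it follows from
$\beta\cdot D_2=0$. So each term of $\log f$ has its coefficient in some
$\Lambda_k$, which gives the first claim. If $n=1$, then $\beta\cdot D=1$,
so $\beta$ is one of the lines $L_{1j}$, and (N2) gives the second claim.
\end{proof}

For a monomial ideal $I\subset R$ with radical $\fom$, and for
$\{i,j,k\}=\{1,2,3\}$, the chart of the mirror along $\rho_i$ has
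coordinate ring
\[
R_{i,I}=(R/I)[X_i^{\pm1},X_j,X_k]/(X_jX_k-d_iX_if_{\rho_i}).
\]

\begin{definition}
\label{def:broken}
A \emph{broken line} for $0\ne p\in B(\ZZ)$ is a piecewise linear path in
$B\setminus\{0\}$ which arrives from infinity in a two-dimensional cone
containing $p$ and stops after finitely many segments. Each segment lies
in a cone, carries a monomial $m=\alpha z^\beta X^w$ with $\alpha\in\kk$,
and has velocity $-w$. The first monomial is $X^p$. The monomial changes
only at crossings of rays, as follows.
\begin{enumerate}
\item At a ray $\fod$ interior to a cone, with primitive generator $v$, it
is replaced by a term of $mf_\fod^{|\det(v,w)|}$.
\item At $\rho_i$, passing from the side of $\rho_j$ to the side of
$\rho_k$, the exponent of $X_j$ in $m$ is positive. We substitute
$X_j=d_iX_if_{\rho_i}/X_k$ and select a term.
\end{enumerate}
For a general point $Q$, let $\vartheta_{p,Q}$ be the sum of the last
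monomials of the broken lines for $p$ which stop at $Q$. This sum is finite
modulo $I$. We set $\vartheta_{0,Q}=1$.
\end{definition}

Each divisor $E$ supported on $D$ defines an \emph{$E$-degree} on monomials,
in which $z^\beta$ has degree $\beta\cdot E$ and $X_i$ has degree
$\langle E,v_i\rangle$. Here is the existence theorem for the mirror,
in the form it takes for any pair whose boundary is ample and has three
components.

\begin{theorem}[\cite{GHK}, Theorems 0.1, 0.2, 3.8 and \S5]
\label{thm:GHK}
The mirror family is $\Spec A$, where $A$ is an $R$-algebra which is free
as a module, with basis $\vartheta_p$, $p\in B(\ZZ)$. Writing
$\vartheta_i=\vartheta_{v_i}$, we have:
\begin{enumerate}
\item $A/\fom A=\kk[\vartheta_1,\vartheta_2,\vartheta_3]/
(\vartheta_1\vartheta_2\vartheta_3)$.
\item $A$ is graded by $D$-degree, where $\vartheta_p$ has degree
$\langle D,p\rangle$.
\item Restriction to the charts gives $R$-algebra maps $A\to R_{i,I}$,
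compatible as $I$ varies. After $X_j$ is inverted and $X_k$ eliminated,
the image of $\vartheta_p$ is $\vartheta_{p,Q}$ modulo $I$, for $Q$ general
and sufficiently near $\rho_i$ on the side of $\rho_j$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:shape}
Sending $x_i$ to $\vartheta_i$ gives an isomorphism
$R[x_1,x_2,x_3]/(x_1x_2x_3-G)\cong A$, where $G$ is homogeneous of
$D$-degree three and at most quadratic in the $x_i$.
\end{lemma}

\begin{proof}
Since $D$ is ample, $\fom$ is the part of $R$ of positive degree. By (1),
(2) and the graded Nakayama lemma, the monomials in the $\vartheta_i$ which
omit at least one variable are a basis of the free module $A$. Let $G$ be
the expansion of $\vartheta_1\vartheta_2\vartheta_3$ in this basis. It is
homogeneous of degree three and has coefficients in $\fom$, so it is at
most quadratic. The same monomials then span
$R[x_1,x_2,x_3]/(x_1x_2x_3-G)$, which therefore maps isomorphically to $A$.
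\end{proof}

\section{Straight lines, the discriminant and the proof of the theorem}

We work in the chart along $\rho_1$, for all $I$ at once. Let
\[
K=\varprojlim_I\,(R/I)[X^{\pm1}],
\]
the ring of formal sums $\sum_{\beta\in P}h_\beta z^\beta$ with
$h_\beta\in\kk[X^{\pm1}]$. It contains $R[X^{\pm1}]$ and $f$. The monomials
\begin{equation}
\label{eq:basis}
1,\quad X_2^n,\quad X_3^n\qquad(n\ge1)
\end{equation}
are a basis of $R_{1,I}$ over $(R/I)[X^{\pm1}]$, and a basis of
$K[X_2,X_3]/(X_2X_3-d_1Xf)$ over $K$. Hence the latter ring embeds in
$\varprojlim R_{1,I}$.

\begin{lemma}
\label{lem:theta}
There are $\gamma_2,\gamma_3\in K$ such that, in this chart,
\[
\vartheta_1=X+\frac qX,\qquad
\vartheta_2=X_2+\frac{d_3}{X}X_3+\gamma_2,\qquad
\vartheta_3=\frac{d_2}{X}X_2+X_3+\gamma_3.
\]
\end{lemma}

\begin{proof}
Fix $I$ and expand $\vartheta_i$ in the basis \eqref{eq:basis}. Eliminating
$X_3$ produces only negative powers of $X_2$. So the coefficients of
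$X_2^n$, $n\ge0$, can be read from $\vartheta_{v_i,Q}$, for
$Q\in\sigma_{1,2}$ near $\rho_1$.

By (N1), every $f_\fod$ has $F$-degree zero. Since $X_1,X_2,X_3$ have
$F$-degrees $0,1,1$ and $d_1,d_2,d_3$ have $F$-degrees $2,0,0$, both rules
of Definition \ref{def:broken} preserve $F$-degree. A broken line for $v_i$
with last monomial $\alpha z^\beta X^aX_2^n$ therefore satisfies
\[
n=\langle F,v_i\rangle-\beta\cdot F.
\]
Now each crossing of $\rho_j$ adds a positive multiple of $D_j$ to $\beta$,
and each bend on a ray $\fod$ adds classes $\beta'$ with
$\beta'\cdot F=\langle F,v\rangle$ for some non-zero $v\in\fod$. Thus
$\beta\cdot F\ge0$, with equality exactly when the broken line neither
crosses $\rho_1$ nor bends. Such a broken line is a half-line
$Q+\RR_{\ge0}w$ in the half-plane \eqref{eq:halfplane}, and there are four
of them:
\[
\begin{array}{c|c|c|l}
p& w&\text{crosses}&\text{monomials}\\ \hline
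v_1&(1,0)& &X\\
v_1&(-1,0)&\rho_3,\ \rho_2&X\mapsto d_3X_3/X_2\mapsto q/X\\
v_2&(0,1)& &X_2\\
v_3&(-1,1)&\rho_2&X_3\mapsto d_2X_2/X
\end{array}
\]
These give all terms of $\vartheta_1$ with $n\ge0$, and all terms of
$\vartheta_2,\vartheta_3$ with $n\ge1$. Exchanging the indices $2$ and $3$
gives the coefficients of the $X_3^n$.
\end{proof}

We will not need to know $\gamma_2$ and $\gamma_3$, because the
discriminant of a conic is unchanged by translation.

\begin{proposition}
\label{prop:disc}
We have $G=\sum_id_ix_i^2+\sum_ia_ix_i+c$ for some $a_i,c\in R$. The quartic
\begin{equation}
\label{eq:Delta}
\Delta(t)=(t^2-4q)(d_1t^2+a_1t+c)+a_2a_3t+d_3a_2^2+d_2a_3^2
\end{equation}
satisfies
\begin{equation}
\label{eq:disc}
\Delta(X+q/X)=d_1(X-q/X)^4f.
\end{equation}
\end{proposition}

\begin{proof}
Put $\theta=X+q/X$ and consider the conic
\[
\Phi(x_2,x_3)=\theta x_2x_3-G(\theta,x_2,x_3)
\]
over $K$. Substituting the expressions of Lemma \ref{lem:theta} for $x_2$
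and $x_3$ gives a polynomial of degree at most two in $X_2,X_3$ which
vanishes in the chart. Hence
\begin{equation}
\label{eq:normal}
\Phi\Big(X_2+\frac{d_3}XX_3+\gamma_2,\ \frac{d_2}XX_2+X_3+\gamma_3\Big)
=\lambda\,(X_2X_3-d_1Xf)
\end{equation}
in $K[X_2,X_3]$, for some $\lambda\in K$. Let $G_{ij}\in R$ be the
coefficient of $x_ix_j$ in $G$. The coefficient of $X_2^2$ in
\eqref{eq:normal} gives
\[
d_2+d_2q\,X^{-2}=G_{22}+G_{23}d_2\,X^{-1}+G_{33}d_2^2\,X^{-2},
\]
so $G_{22}=d_2$, $G_{23}=0$ and $G_{33}=d_3$. The numbering of the $D_i$
was arbitrary, so $G$ has the stated form.

Set $\delta=1-q/X^2$, a unit of $K$. The coefficient of $X_2X_3$ in
\eqref{eq:normal} now gives
\[
\lambda=\theta(1+q/X^2)-4q/X=X\delta^2.
\]
The substitution in \eqref{eq:normal} has determinant $\delta$. Taking
determinants of the symmetric matrices of the two conics, we find
\[
\delta^2\det\begin{pmatrix}
-2d_2&\theta&-a_2\\ \theta&-2d_3&-a_3\\
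-a_2&-a_3&-2(d_1\theta^2+a_1\theta+c)\end{pmatrix}
=\lambda^3\det\begin{pmatrix}0&1&0\\1&0&0\\0&0&-2d_1Xf\end{pmatrix}.
\]
This reads $2\delta^2\Delta(\theta)=2d_1X^4\delta^6f$, which is
\eqref{eq:disc}.
\end{proof}

Lemma \ref{lem:wall} separates the variables $u_1,\ldots,u_4$ in $f$. A
quartic has just enough room for this, with one root for each variable.

\begin{proposition}
\label{prop:factor}
We have $\Delta(t)=d_1\prod_{k=1}^4(t+s_k)$.
\end{proposition}

\begin{proof}
Let $W=\Delta/d_1$, a monic quartic over $\kk[P^{\gp}]$. By
\eqref{eq:disc} and Lemma \ref{lem:wall}, we have an identity of Laurent
series in $X^{-1}$,
\begin{equation}
\label{eq:W}
W(X+q/X)=(X-q/X)^4g_1g_2g_3g_4.
\end{equation}
Comparing the coefficients of $X^3,X^2,X,1$ in turn shows that
$W\in\Lambda[t]$, and that its coefficient of $t^3$ is $\sum s_k$.

Let $W_k\in\Lambda_k[t]$ be obtained from $W$ by setting $u_l=1$ for all
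$l\ne k$, and $W_0$ by setting every $u_l=1$. Since $g_k$ does not involve
$u_l$ for $l\ne k$, specializing \eqref{eq:W} gives
\[
W\,W_0^3=W_1W_2W_3W_4,
\]
first at $t=X+q/X$ and hence as polynomials in $t$. The ring $\Lambda[t]$
has unique factorization. It is a Laurent polynomial ring over
$\Lambda_k[t]$, so the primes of $\Lambda_k[t]$ remain prime in it.
Therefore each monic prime factor of $W$ lies in some $\Lambda_k[t]$, and
we can write $W=w_1w_2w_3w_4$ with $w_k\in\Lambda_k[t]$ monic.

No $w_k$ equals $1$, because the coefficient $\sum s_l$ involves $u_k$. So
each is linear, say $w_k=t+c_k$, and $\sum(c_k-s_k)=0$. Only the $k$-th
summand can involve $u_k$, so $c_k-s_k\in\kk[q]$. Finally, $W$ is
homogeneous for the $D$-degree, with $\deg t=1$, and hence so are its
factors. Thus $c_k-s_k$ is homogeneous of degree one. As $\deg q=2$, it
is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
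Compare the coefficients of $t^3$ and $t^2$ in \eqref{eq:Delta} and
Proposition \ref{prop:factor}:
\[
a_1=d_1\sum_ks_k=z^{D_1}\sum_jz^{L_{1j}},\qquad
c-4qd_1=d_1\sum_{k<l}s_ks_l.
\]
Renumbering the $D_i$ gives $a_2$ and $a_3$, and Lemma \ref{lem:pi} gives
$c=\sum_\pi z^{\pi^*H}+4z^{D_1+D_2+D_3}$. So $G$ is the right-hand side of
the stated equation, and Lemma \ref{lem:shape} completes the proof.
\end{proof}

\section{The enumerative content of the discriminant}

The curve counts with which the earlier proof begins can now be read off.
By \eqref{eq:disc} and Proposition \ref{prop:factor},
\[
f_{\rho_1}=\frac{\prod_{k=1}^4(X+s_k+q/X)}{(X-q/X)^4}
=\frac{\prod_{j=1}^8(1+z^{L_{1j}}X^{-1})}{(1-z^{D_2+D_3}X^{-2})^4},
\]
which is \cite{GHKS}, Proposition 2.4. Taking logarithms, the non-zero
invariants along $\rho_1$ are
\[
N^{nL_{1j}}_{nv_1}=\frac{(-1)^{n-1}}{n^2},\qquad
N^{nF}_{2nv_1}=\frac2{n^2}.
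\]
These are the contributions of the multiple covers of the eight lines and,
for general $Y$, of the two conics in $|F|$ tangent to $D_1$. They agree
with \cite{GPS}, Proposition 6.1. We do not claim an independent proof of
that result, since the proof of Theorem \ref{thm:GHK} in \cite{GHK} itself
draws on \cite{GPS}.

The two lowest coefficients of $\Delta$ were not needed to find the
equation, and so they provide a check. Setting every $z^\beta$ equal to $1$
in Theorem \ref{thm:main} gives $a_i=8$ and $c=24+4$, and indeed
\[
(t^2-4)(t^2+8t+28)+64t+128=(t+2)^4.
\]

\end{document}
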